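\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbf{A}^{s}_{p,q}}
\newcommand{\dA}{\dot{A}^{s}_{p,q}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Function Spaces via Tauberian Kernels]{Function Spaces via Tauberian Kernels on Carnot Groups and the Fractional Poisson Kernel}
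\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly which derivatives of the fractional Poisson extension characterize the homogeneous Besov and Triebel--Lizorkin spaces of a Carnot group, and for which smoothness, in the whole range $0<p,q\leq\infty$. We deduce this from a necessary and sufficient Tauberian condition for general convolution kernels, stated in terms of irreducible unitary representations.
\end{abstract}

\maketitle

\section{Introduction}

The Besov or Sobolev regularity of a function can often be read from its convolutions with the dilates of a single kernel. In applications the kernel is usually dictated by an equation, so it is useful to know which kernels are allowed. In this work we give necessary and sufficient conditions on Carnot groups, and we make them explicit for all homogeneous derivatives of the fractional Poisson kernel.

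Carnot groups are the simply connected nilpotent Lie groups with a stratified Lie algebra. They carry dilations and a sub-Laplacian $\Delta_b$, but their convolution is in general not commutative and their Fourier transform is operator valued. We refer to \cite{FR,FS} for background.

In $\R^n$, Bui, Paluszy\'nski and Taibleson \cite{BPT1,BPT2} proved that a Schwartz kernel $\phi$ characterizes the spaces $\dot B^s_{p,q}$ and $\dot F^s_{p,q}$ if its moments vanish up to order $s$ and $\hat\phi$ does not vanish identically on any ray. The second requirement is called the Tauberian condition. Bui and Candy \cite{BC} extended this to kernels of Poisson type. On groups, the results known to us are of two kinds. Some concern functions of one self-adjoint operator, see \cite{Saka,FM,BBD,Cal}. Others assume that the kernel satisfies a Calder\'on reproducing formula. This is the case for Hardy spaces in Folland--Stein \cite{FS} and Sato \cite{Sato}, and for the full scale of spaces in Hu, Rottensteiner, Ruzhansky and van Velthoven \cite{HRRV}, where the kernels are Schwartz functions with all moments vanishing. See \cite[Section 2.11]{CCLLO} for a discussion of this hypothesis in the Heisenberg group.

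The fractional Poisson kernel $p_\alpha$, $0<\alpha<1$, was constructed on Carnot groups by Ferrari and Franchi \cite{FF}, following Caffarelli and Silvestre \cite{CS}. Let $u$ be the corresponding extension of a Schwartz function $f$. Maalaoui, Pinamonti and Speight \cite[Theorem 4.6]{MPS} express the norm of $f$ in $\dot B^s_{p,q}$, for $p,q\geq1$ and $s>0$, through $\nabla_\G u$ when $s<1$, through $\partial_tu$ when $s<2\alpha$, and through $\Delta_bu$ when $s<2$. Their argument for the gradient uses the Riesz transform, and so needs $1<p<\infty$. For Sobolev norms they obtain one of the two square function inequalities \cite[Theorem 5.1]{MPS}.

We replace these three derivatives by an arbitrary homogeneous left invariant system $\D$ of order $m$ in the variables $(t,x)$. Theorem \ref{poisson} states that, for $s\in\R$ and $0<p,q\leq\infty$, the equivalence
\[
\Big(\int_0^\infty\big(t^{m-s}\|\D u(t,\cdot)\|_{L^p}\big)^q\frac{\dd t}{t}\Big)^{1/q}\approx\|f\|_{\dot B^s_{p,q}}
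\]
holds \emph{if and only if} two conditions are met. First, $s$ must lie strictly below an explicit threshold. Second, $\D$ must not annihilate the extension of an eigenvector of $\Delta_b$ in any nontrivial irreducible unitary representation. The same criterion governs $\dot F^s_{p,q}$, hence the Sobolev spaces, the Hardy spaces and $BMO$. We derive it from Theorem \ref{main}, which treats general kernels. There we show that the correct Tauberian condition on a Carnot group is
\[
\bigcap_{t>0}\ker\widehat{\phi_t}(\pi)=\{0\}\quad\text{for every nontrivial irreducible }\pi .
\]
It is equivalent to the Calder\'on formula assumed in the works above, and it is necessary and sufficient for the lower bound. That bound then holds for every tempered distribution modulo polynomials, without any growth assumption.

As applications, we find that the three upper limits on $s$ in \cite{MPS} cannot be improved, while the other restrictions can be removed. We also obtain the theorem of Bui, Paluszy\'nski and Taibleson on Carnot groups, together with its converse. The criterion has consequences with no Euclidean counterpart. In the first Heisenberg group the single derivative $(X+2iY)u$ characterizes all these spaces for $s<1$, although $X+2iY$ is not hypoelliptic, while $(X+iY)u$ characterizes none of them.

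The one deep result that we use is the inversion theorem of Christ, Geller, G{\l}owacki and Polin \cite{CGGP}, which builds on \cite{CG,Gl}. Our maximal estimates adapt the method of Peetre \cite{Pe} and Str\"omberg--Torchinsky \cite{ST}, as developed in \cite{BPT1,Ry,Ul,BC}, to functions known only modulo polynomials. For $\partial_tu$ and $\Delta_bu$, which are spectral multipliers, the positive results are close to what the methods of \cite{BC,BBD} give. The main novelty lies in the kernels that do not commute with $\Delta_b$ and in the necessity of the conditions.

The paper is organized as follows.

In Section \ref{prelim} we fix notation and define the spaces and the kernels.

In Section \ref{maximal} we derive a Calder\'on formula from the Tauberian condition and use it to bound a maximal function.

In Section \ref{general} we prove the characterization for general kernels, and in Section \ref{secpoisson} we specialize it to the fractional Poisson kernel.

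In Section \ref{applications} we work out the applications.

\section{Preliminaries}\label{prelim}

\subsection{Carnot Groups}

Let $\G$ be a Carnot group with dilations $\delta_t$ and homogeneous dimension $Q$, identified with $\R^n$ by exponential coordinates. We fix a basis $(X_i)$ of the horizontal layer and write $\nabla_\G=(X_i)$ and $L=-\Delta_b=-\sum X_i^2$. The Carnot--Carath\'eodory norm $|\cdot|$ is symmetric and subadditive. We put $B(x,R)=\{y:|x^{-1}y|<R\}$, $B(R)=B(0,R)$ and
\[
f*g(x)=\int_\G f(y)g(y^{-1}x)\dd y,\qquad g_t(x)=t^{-Q}g(\delta_{1/t}x).
\]
Then $(f*g)_t=f_t*g_t$, and $D(f*g)=f*Dg$ for left invariant $D$. Constants in $\lesssim$ and $\approx$ may depend on the group, the kernels and the exponents.

The Schwartz space $\cS$ has the seminorms $\|g\|_{(N)}=\max_{|\beta|\leq N}\|(1+|x|)^N\partial^\beta g\|_{L^\infty}$. Let $\cS_0$ be the subspace of functions with all moments vanishing. Its dual $\cS_0'$ is the space of tempered distributions modulo polynomials. By Taylor's formula (see \cite[Chapter 1]{FS} and \cite[Lemma 3.2]{Sato}), for all $N,M$ there is $N'$ such that
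\begin{equation}\label{ortho}
\|g_t*\zeta\|_{(N)}+\|\zeta*g_t\|_{(N)}\lesssim(t+t^{-1})^{-M}\|g\|_{(N')}\|\zeta\|_{(N')}
\end{equation}
for $g,\zeta\in\cS_0$ and $t>0$. For $t\geq1$ it is enough that $g\in\cS$.

\subsection{Spectral Analysis}

For a bounded function $\fm$ on $(0,\infty)$, let $\cK\fm$ be the convolution kernel of $\fm(\sqrt L)$, so that $\fm(t\sqrt L)f=f*(\cK\fm)_t$. By Hulanicki's theorem \cite{Hul}, if $\fm(\sqrt{\cdot})$ is the restriction of a Schwartz function, then $\cK\fm\in\cS$, with continuous dependence on that function. If also $\fm$ vanishes to infinite order at $0$, then $\cK\fm\in\cS_0$.

We fix a real $\vartheta\in C_c^\infty(1/2,2)$ with $\int_0^\infty\vartheta(\tau)^2\dd\tau/\tau=1$ and set $\theta=\cK\vartheta$. Then $\theta_\tau*\theta_t=0$ unless $1/4<t/\tau<4$, and
\begin{equation}\label{repr}
g=\int_0^\infty g*\theta_\tau*\theta_\tau\frac{\dd\tau}{\tau}=\int_0^\infty\theta_\tau*\theta_\tau*g\frac{\dd\tau}{\tau}.
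\end{equation}
The integrals converge in $L^2$ if $g\in L^2$, and in $\cS$ if $g\in\cS_0$.

\begin{remark}\label{nonzero}
Let $T$ be a continuous operator on $\cS_0$ which is left invariant and homogeneous. If $T\theta=0$, then $T\theta_\tau=0$ for all $\tau$, and $T=0$ by \eqref{repr}. In particular $DL^\sigma\theta\neq0$ for every $\sigma\in\R$ and every nonzero homogeneous left invariant differential operator $D$. Indeed, otherwise $g\mapsto Dg(0)$ would vanish on $\cS_0$, so this distribution would be a polynomial supported at the origin.
\end{remark}

\subsection{Representations}

In what follows $\pi$ always denotes a \emph{nontrivial irreducible unitary} representation of $\G$ on a Hilbert space $\cH_\pi$, with smooth vectors $\cH_\pi^\infty$. For $g\in L^1$ let $\hat g(\pi)=\int g(y)\pi(y)^{-1}\dd y$. We use the following standard facts \cite{FR}. We have $\widehat{f*g}(\pi)=\hat g(\pi)\hat f(\pi)$, and $\widehat{Dg}(\pi)=\pi(D)\hat g(\pi)$ for $g\in\cS$. The operator $\Lambda_\pi=\pi(L)^{1/2}$ has discrete spectrum contained in $(0,\infty)$, and its eigenvectors are smooth. For $\fm$ as in Hulanicki's theorem, $\widehat{\cK\fm}(\pi)=\fm(\Lambda_\pi)$.

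A \emph{kernel of type $0$} is a distribution $K$ which is homogeneous of degree $-Q$ and smooth away from the origin. Convolution with $K$ is continuous on $\cS_0$, and there is a unique bounded operator $\hat K(\pi)$ with $\hat K(\pi)\hat g(\pi)=\widehat{g*K}(\pi)$ for all $g\in\cS_0$. If $\kappa\in\cS_0$, then $\int_0^\infty\kappa_t\dd t/t$ is a kernel of type $0$ \cite[Theorem 1.65]{FS}. The next result is the case of order zero of \cite[Theorem 6.2]{CGGP}; see also \cite[Appendix A.2]{ES}.

\begin{theorem}\label{cggp}
Let $K$ be a kernel of type $0$ such that $\hat K(\pi)$ is injective on $\cH^\infty_\pi$ for every $\pi$. Then there is a kernel $K'$ of type $0$ such that $(g*K)*K'=g$ for all $g\in\cS_0$.
\end{theorem}

\subsection{Besov and Triebel--Lizorkin Spaces}

Let $s\in\R$ and $0<p,q\leq\infty$. For a measurable function $V$ on $\G_+=(0,\infty)\times\G$ define
\begin{align*}
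\|V\|_{\mathbf B^s_{p,q}}&=\Big(\int_0^\infty\big(t^{-s}\|V(t,\cdot)\|_{L^p}\big)^q\frac{\dd t}{t}\Big)^{1/q},\\
\|V\|_{\mathbf F^s_{p,q}}&=\Big\|\Big(\int_0^\infty|t^{-s}V(t,\cdot)|^q\frac{\dd t}{t}\Big)^{1/q}\Big\|_{L^p}\qquad(p<\infty),\\
\|V\|_{\mathbf F^s_{\infty,q}}&=\sup_{x,R}\Big(R^{-Q}\int_0^R\int_{B(x,R)}|t^{-s}V(t,y)|^q\dd y\frac{\dd t}{t}\Big)^{1/q}.
\end{align*}
We make the usual change for $q=\infty$ and set $\mathbf F^s_{\infty,\infty}=\mathbf B^s_{\infty,\infty}$. The letter $A$ stands for either $B$ or $F$. Note that
\begin{equation}\label{power}
\||V|^r\|_{\mathbf A^{sr}_{p/r,q/r}}=\|V\|_{\bA}^r\qquad(r>0).
\end{equation}

\begin{definition}
For $f\in\cS_0'$ put $Wf(t,x)=f*\theta_t(x)$. The space $\dA$ consists of those $f$ for which $\|f\|_{\dA}:=\|Wf\|_{\bA}$ is finite.
\end{definition}

These are the usual homogeneous spaces \cite{FM,HRRV}. For $1<p<\infty$, $\dot F^s_{p,2}$ is the Sobolev space normed by $\|L^{s/2}f\|_{L^p}$. Moreover $\dot F^0_{p,2}=H^p$ for $p\leq1$ and $\dot F^0_{\infty,2}=BMO$.

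\begin{remark}
In \cite{MPS} the Besov seminorm is defined through the differences $\omega(y)=\|f(\cdot\,y)-f\|_{L^p}$. For $f\in\cS$ and $p\geq1$ we have
\[
\|Wf(t,\cdot)\|_{L^p}\leq\int_\G|\theta_t(y)|\omega(y)\dd y,\qquad
\omega(y)\lesssim\int_0^\infty\min\Big(1,\frac{|y|}{t}\Big)\|Wf(t,\cdot)\|_{L^p}\frac{\dd t}{t}.
\]
By Schur's test the two definitions agree for $0<s<1$ and $p,q\geq1$. For $s\geq1$ first differences are no longer adequate, and the statements of \cite{MPS} should be read with the definition above.
\end{remark}

\subsection{Kernels}

\begin{definition}\label{defkernel}
Let $\nu\geq0$. A function $\phi\in L^1(\G;\C^d)$ is a \emph{kernel of order $\nu$} if, for all $N$ and $M>0$,
\begin{equation}\label{order}
\|\theta*\phi_t\|_{(N)}\leq C_{N,M}\,e_M(t),\qquad e_M(t):=\min(t^\nu,t^{-M}),\quad t>0.
\end{equation}
It has \emph{exact order} $\nu$ if, in addition, $t^{-\nu}\theta*\phi_t$ converges uniformly as $t\to0$ to a nonzero function. It is \emph{Tauberian} if for every $\pi$ and every nonzero $v\in\cH_\pi$ there is $t>0$ with $\widehat{\phi_t}(\pi)v\neq0$.
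\end{definition}

All operations on $\phi$ are understood componentwise. The function $\theta$ is a Tauberian kernel of every order.

If $\phi$ is a kernel, then $\zeta\mapsto\phi*\zeta$ is continuous on $\cS_0$. Indeed, by \eqref{repr},
\[
\phi*\zeta=\int_0^\infty(\theta*\theta*\phi_{1/\tau})_\tau*\zeta\,\frac{\dd\tau}{\tau}.
\]
The functions $\theta*\theta*\phi_{1/\tau}$ are bounded in $\cS_0$, so \eqref{ortho} applies. Hence, for $f\in\cS_0'$, the identity $(f*\phi_t)*\zeta=f*(\phi_t*\zeta)$, $\zeta\in\cS_0$, defines $f*\phi_t$ modulo polynomials.

\begin{definition}
A \emph{$\phi$-extension} of $f\in\cS_0'$ is a measurable function $U$ on $\G_+$ such that $U(t,\cdot)$ is a representative of $f*\phi_t$ for every $t>0$.
\end{definition}

When $f\in L^{p_0}$ with $1\leq p_0<\infty$, we write $f*\phi_t$ for the ordinary convolution, viewed as a function on $\G_+$. It is a $\phi$-extension of $f$.

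\section{Calder\'on Formula and Maximal Function Bounds}\label{maximal}

\subsection{Calder\'on Formula}

\begin{proposition}\label{calderon}
For a kernel $\phi$ the following are equivalent.
\begin{enumerate}
\item $\phi$ is Tauberian.
\item There is no $\pi$ and nonzero $v\in\cH^\infty_\pi$ with $\widehat{\phi_t}(\pi)v=0$ for all $t>0$.
\item There are $\psi^1,\dots,\psi^d\in\cS_0$ such that
\begin{equation}\label{cald}
\sum_{i=1}^d\int_0^\infty\phi^i_t*\psi^i_t*\zeta\,\frac{\dd t}{t}=\zeta\quad\text{in $\cS$, for all }\zeta\in\cS_0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta=\cK[e^{-z-1/z}]\in\cS_0$. Every $\widehat{\eta_t}(\pi)$ is injective. Clearly (1) implies (2). If (3) holds and $\widehat{\phi_t}(\pi)v=0$ for all $t$, then \eqref{cald} with $\zeta=\eta$ gives $\hat\eta(\pi)v=0$. Hence (3) implies (1).

Assume (2). Put $\xi^i=\phi^i*\eta\in\cS_0$, $\tilde\xi^i(x)=\overline{\xi^i(x^{-1})}$ and
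\[
\kappa=\sum_i\xi^i*\tilde\xi^i,\qquad K=\int_0^\infty\kappa_t\frac{\dd t}{t}.
\]
Suppose $v$ is a finite sum of eigenvectors of $\Lambda_\pi$. Then $v=\hat g(\pi)v$ for some $g\in\cS_0$, and $g*K=\int g*\kappa_t\dd t/t$ in $\cS$. Therefore
\[
\langle\hat K(\pi)v,v\rangle=\sum_i\int_0^\infty\big\|\widehat{\eta_t}(\pi)\widehat{\phi^i_t}(\pi)v\big\|^2\frac{\dd t}{t}.
\]
By density and Fatou's lemma, the inequality $\geq$ holds for all $v\in\cH_\pi$. The integrands are continuous in $t$, so (2) shows that $\hat K(\pi)$ is injective on $\cH_\pi^\infty$.

Let $K'$ be given by Theorem \ref{cggp} and set $\psi^i=\eta*\tilde\xi^i*K'\in\cS_0$. By homogeneity $\kappa_t*K'=(\kappa*K')_t=\sum_i\phi^i_t*\psi^i_t$. Thus
\[
g=\sum_i\int_0^\infty g*\phi^i_t*\psi^i_t\,\frac{\dd t}{t}\qquad\text{for all }g\in\cS_0.
\]
The left side of \eqref{cald} converges in $\cS_0$ by \eqref{ortho}. If $\zeta'$ is the difference of the two sides, then $g*\zeta'=0$ for all $g\in\cS_0$, and $\zeta'=0$ by \eqref{repr}.
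\end{proof}

\subsection{Maximal Function Bounds}

For $z=(t,x)$ and $z'=(\tau,y)$ in $\G_+$ put
\[
w(z,z')=\frac{t+\tau+|x^{-1}y|}{\sqrt{t\tau}}\geq2.
\]
This weight is symmetric, and the triangle inequality gives $w(z,z'')\leq w(z,z')w(z',z'')$. The maps $(t,x)\mapsto(\lambda t,y\,\delta_\lambda x)$ act transitively on $\G_+$ and preserve both $w$ and the measure $\dd\mu=t^{-Q-1}\dd t\dd x$. We write $o=(1,0)$. For $a,N>0$ define
\[
V^*_a(z)=\sup_{z'}\frac{|V(z')|}{w(z,z')^{a}},\qquad \cI_NV(z)=\int_{\G_+}\frac{|V(z')|}{w(z,z')^{N}}\dd\mu(z').
\]
Then $|V|\leq2^aV_a^*$ and
\begin{equation}\label{slow}
V_a^*(z')\leq w(z,z')^aV_a^*(z),\qquad\cI_NV(z')\leq w(z,z')^N\cI_NV(z).
\end{equation}
So $V_a^*$ is comparable to $V_a^*(t,x)$ on the box $[t/2,2t]\times B(x,t)$. It follows that
\begin{equation}\label{slice}
\|V_a^*(t,\cdot)\|_{L^p}\lesssim t^s\|V_a^*\|_{\bA},\qquad V_a^*(t,x)\lesssim t^{s-Q/p}\|V_a^*\|_{\bA}.
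\end{equation}
If $f\in\cS_0'$, then $|Wf(t,x)|\leq C(t+t^{-1})^c(1+|x|)^c$ for some $C$ and $c$. Hence $(Wf)_a^*$ is finite everywhere once $a$ is large enough, depending on $f$.

Given a kernel $\phi$, formula \eqref{repr} gives
\begin{equation}\label{pieces}
f*\phi_t=\int_0^\infty g^{\tau,t}\frac{\dd\tau}{\tau}\quad\text{in }\cS_0',\qquad g^{\tau,t}:=Wf(\tau,\cdot)*(\theta*\phi_{t/\tau})_\tau .
\end{equation}

\begin{lemma}\label{represent}
Let $\phi$ be a kernel and $a>0$. There are $b,C>0$ such that, if $S=(Wf)^*_a(o)<\infty$, then each $f*\phi_t$ has a representative $V^t$ with
\[
|V^t(x)|\leq CS(t+t^{-1})^b(1+|x|)^b.
\]
\end{lemma}

\begin{proof}
We have $g^{\tau,t}(x)=G^\tau(\delta_{1/\tau}x)$, where
\[
G^\tau(x)=\int_\G Wf(\tau,\delta_\tau y)\,(\theta*\phi_{t/\tau})(y^{-1}x)\dd y,
\]
and $|Wf(\tau,\delta_\tau y)|\leq S(\tau^{1/2}+\tau^{-1/2})^a(1+|y|)^a$. Fix an integer $l>3a/2$. For $\tau\leq1$, \eqref{order} with $M=l$ gives
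\[
|g^{\tau,t}(x)|\lesssim S\tau^{-3a/2}(\tau/t)^l(1+|x|)^a.
\]
For $\tau\geq1$, it gives $|\partial^\beta G^\tau(x)|\lesssim S\tau^{a/2}(1+|x|)^c$ for $|\beta|\leq l$, where $c$ depends only on $a$, $l$ and $\G$. Let $P^\tau$ be the ordinary Taylor polynomial of $G^\tau$ at $0$ of degree $l-1$. The Euclidean length of $\delta_{1/\tau}x$ is at most $\tau^{-1}$ times that of $x$. So, with a larger $c$,
\[
|g^{\tau,t}(x)-P^\tau(\delta_{1/\tau}x)|\lesssim S\tau^{a/2-l}(1+|x|)^c.
\]
After subtracting these polynomials, the integral in \eqref{pieces} converges absolutely and defines $V^t$.
\end{proof}

An arbitrary extension differs from $V^t$ by a polynomial over which we have no control. The next lemma shows that this does no harm.

\begin{lemma}\label{interp}
Let $0<r<1$ and $b,N>0$. There are $C,N'$ with the following property. Suppose $g=V+P$, where $P$ is a polynomial and $|V(x)|\leq S(1+|x|)^b$ with $S>0$. Then for all $\zeta\in\cS_0$
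\[
\Big|\int_\G g\zeta\Big|\leq C\|\zeta\|_{(N')}S^{1-r}J,\qquad J:=\int_\G\frac{|g(x)|^r}{(1+|x|)^N}\dd x.
\]
\end{lemma}

\begin{proof}
If $J\geq S^r$, then $|\int g\zeta|=|\int V\zeta|\lesssim\|\zeta\|_{(N')}S$ and we are done. Suppose $J<S^r$. Then
\[
\int_{B(R)}|P|^r\lesssim S^r(R^N+R^{Q+br})\qquad(R\geq1).
\]
If $P$ has homogeneous degree $l$, the left side grows like $R^{Q+lr}$. Hence $l\leq l_0:=b+N/r$. All quasi-norms on the polynomials of degree at most $l_0$ are equivalent, so the case $R=1$ gives $|P(x)|\lesssim S(1+|x|)^{l_0}$. Therefore $|g|\lesssim|g|^rS^{1-r}(1+|x|)^{l_0}$. We conclude by integrating against $|\zeta|$.
\end{proof}

\begin{proposition}\label{submean}
Let $\phi$ be a Tauberian kernel, $0<r<1$ and $a>0$. There is $C$ such that, for every $f\in\cS_0'$ and every $\phi$-extension $U$ of $f$,
\[
\big((Wf)_a^*\big)^r\leq C\,\cI_{ar}(|U|^r)\quad\text{on }\G_+.
\]
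\end{proposition}

\begin{proof}
We may assume $f\neq0$. Suppose first that $(Wf)_a^*$ is finite. By \eqref{cald},
\[
Wf(o)=\sum_i\int_0^\infty\int_\G U^i(t,y)\,(\psi^i_t*\theta)(y^{-1})\dd y\frac{\dd t}{t}.
\]
Apply Lemmas \ref{represent} and \ref{interp} to the inner integrals with $N=ar$, and bound $\psi^i_t*\theta$ by \eqref{ortho}. For every $M$ we get
\[
|Wf(o)|\lesssim(Wf)_a^*(o)^{1-r}\int_0^\infty(t+t^{-1})^{-M}\int_\G\frac{|U(t,y)|^r}{(1+|y|)^{ar}}\dd y\frac{\dd t}{t}.
\]
Since $w(o,(t,y))\leq(t^{1/2}+t^{-1/2})(1+|y|)$, for large $M$ the double integral is at most a constant times $\cI_{ar}(|U|^r)(o)$. Translating and dilating $f$ and $U$, we obtain at every $z'$
\[
|Wf(z')|\lesssim(Wf)_a^*(z')^{1-r}\,\cI_{ar}(|U|^r)(z').
\]
Now multiply by $w(z,z')^{-a}$, use \eqref{slow} and take the supremum in $z'$. Dividing by $(Wf)^*_a(z)^{1-r}$ proves the claim, with a constant independent of $f$ and $U$.

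In general, we may assume $\cI_{ar}(|U|^r)(z)<\infty$. Choose $a'\geq a$ such that $(Wf)^*_{a'}$ is finite. By the first part and \eqref{slow},
\[
|Wf(z')|^r\leq C_{a'}\cI_{a'r}(|U|^r)(z')\leq C_{a'}w(z,z')^{ar}\,\cI_{ar}(|U|^r)(z).
\]
Thus $(Wf)_a^*$ is finite, and the first part applies with $a$ itself.
\end{proof}

Let $\rho(x)=(1+|x|)^{-Q-1}$. For $\sigma\in\R$ and $0<\varepsilon\leq1$ define
\[
\cT_{\sigma,\varepsilon}V(t,x)=\int_0^\infty\Big(\frac t\tau\Big)^\sigma\min\Big(\frac t\tau,\frac\tau t\Big)^\varepsilon\big(|V(\tau,\cdot)|*\rho_\tau\big)(x)\frac{\dd\tau}{\tau}.
\]

\begin{lemma}\label{tent}
For $1<p,q\leq\infty$, the operator $\cT_{\sigma,\varepsilon}$ is bounded on $\mathbf A^\sigma_{p,q}$. The same is true of $\cI_N$ if $N\geq4(Q+1+|\sigma|)$.
\end{lemma}

\begin{proof}
We have $w^2\geq\max(t/\tau,\tau/t)$ and $w^2\geq1+|x^{-1}y|/\tau$, so $\cI_NV\leq\cT_{\sigma,1}V$. It remains to treat $\cT_{\sigma,\varepsilon}$, and we may assume $\sigma=0$.

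For $\mathbf B^0_{p,q}$ use Young's inequality in both variables. For $\mathbf F^0_{p,q}$ with $p<\infty$, use Young's inequality in $t$ and dominate convolution with $\rho_\tau$ by the Hardy--Littlewood maximal operator. The latter is bounded on $L^p(L^q(\dd\tau/\tau))$ by the Fefferman--Stein inequality \cite[Lemma 2.3]{Sato}, or by the maximal theorem if $q=\infty$.

For $\mathbf F^0_{\infty,q}$ with $q<\infty$, by invariance it suffices to consider the ball $B(1)$. Jensen's inequality and Fubini's theorem give
\[
\int_0^1\int_{B(1)}(\cT_{0,\varepsilon}V)^q\dd x\frac{\dd t}{t}\lesssim\int_0^\infty\int_\G\frac{|V(\tau,y)|^q}{(1+\tau+|y|)^{Q+\varepsilon}}\dd y\frac{\dd\tau}{\tau}.
\]
Splitting according to the dyadic size of $1+\tau+|y|$ bounds this by $\|V\|^q_{\mathbf F^0_{\infty,q}}\sum_{j\geq0}2^{-j\varepsilon}$.
\end{proof}

Take $r<\min(1,p,q)$ and combine Proposition \ref{submean} with Lemma \ref{tent} and \eqref{power}. This gives the following.

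\begin{corollary}\label{cormax}
Let $s\in\R$, $0<p,q\leq\infty$, and let $a$ be large enough in terms of $s,p,q$ and $Q$. If $\phi$ is a Tauberian kernel, then $\|(Wf)_a^*\|_{\bA}\lesssim\|U\|_{\bA}$ for every $f\in\cS_0'$ and every $\phi$-extension $U$ of $f$. In particular, taking $\phi=\theta$,
\[
\|(Wf)_a^*\|_{\bA}\approx\|f\|_{\dA}.
\]
\end{corollary}

\section{Function Spaces via Tauberian Kernels}\label{general}

We can now prove the characterization for general kernels.

\begin{theorem}\label{main}
Let $\phi$ be a kernel of order $\nu$. Let $s\in\R$, $0<p,q\leq\infty$ and $A\in\{B,F\}$.
\begin{enumerate}
\item If $\phi$ is Tauberian, then $\|f\|_{\dA}\lesssim\|U\|_{\bA}$ for every $f\in\cS_0'$ and every $\phi$-extension $U$ of $f$.
\item If $s<\nu$, then every $f\in\dA$ has a $\phi$-extension $U$ with $\|U\|_{\bA}\lesssim\|f\|_{\dA}$. If also $f\in L^{p_0}$ for some $1\leq p_0<\infty$, one can take $U=f*\phi_t$.
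\item If $s<\nu$ and $\|f\|_{\dA}\lesssim\|f*\phi_t\|_{\bA}$ for all $f\in\cS_0$, then $\phi$ is Tauberian.
\item If $\phi$ has exact order $\nu$ and $s\geq\nu$, then the estimate $\|f*\phi_t\|_{\bA}\lesssim\|f\|_{\dA}$ fails on $\cS_0$.
\end{enumerate}
Consequently, a kernel of exact order $\nu$ satisfies $\|f*\phi_t\|_{\bA}\approx\|f\|_{\dA}$ on $\cS_0$ if and only if it is Tauberian and $s<\nu$.
\end{theorem}

\begin{proof}
Part (1) is contained in Corollary \ref{cormax}. For the rest, fix $a>Q/p+1+|s|$ as in that corollary.

\medskip
\textbf{Part (2).} Write $W^*=(Wf)_a^*$. Since $|Wf(\tau,y)|\leq W^*(\tau,x)(2+|x^{-1}y|/\tau)^a$, the functions in \eqref{pieces} satisfy
\[
|g^{\tau,t}(x)|\lesssim e_a(t/\tau)\,W^*(\tau,x).
\]
We have $-a<s-Q/p<\nu$. So by \eqref{slice} the integral in \eqref{pieces} converges absolutely and uniformly in $x$, and it defines a $\phi$-extension $U$. Let $r<\min(1,p,q)$. Splitting the integral dyadically and using \eqref{slow},
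\[
|U(t,x)|^r\lesssim\sum_{j\in\mathbb Z}e_a(2^jt)^r\,W^*(2^{-j},x)^r\lesssim\cT_{sr,\varepsilon}\big((W^*)^r\big)(t,x),
\]
where $\varepsilon=r\min(1,\nu-s)$. The estimate follows from Lemma \ref{tent}, \eqref{power} and Corollary \ref{cormax}.

Next, $\int_{\tau_1}^{\tau_2}\theta_\tau*\theta_\tau\dd\tau/\tau=\Theta_{\tau_1}-\Theta_{\tau_2}$, where $\Theta=\cK[\int_z^\infty\vartheta(\tau)^2\dd\tau/\tau]$ is a Schwartz function with integral one. If $f\in L^{p_0}$, then $f*\Theta_{\tau_1}\to f$ in $L^{p_0}$ as $\tau_1\to0$, and $f*\Theta_{\tau_2}\to0$ uniformly as $\tau_2\to\infty$. Hence $U=f*\phi_t$.

\medskip
\textbf{Part (3).} Suppose that the estimate holds and $\phi$ is not Tauberian. By Proposition \ref{calderon} there are $\pi$ and a smooth unit vector $v$ with $\widehat{\phi_t}(\pi)v=0$ for all $t$. We will test the estimate on truncations of
\[
F(x)=\langle\pi(x)v,v\rangle.
\]
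For $g\in L^1$ we have $F*g(x)=\langle\pi(x)\hat g(\pi)v,v\rangle$. Thus $F*\phi_t=0$ and $|WF(\tau,x)|\leq\|\vartheta(\tau\Lambda_\pi)v\|$. It follows that $WF$ vanishes for $\tau$ larger than some $\tau_0$, that it is $O(\tau^M)$ uniformly in $x$ for every $M$, and that
\[
F=\int_0^{\tau_0}WF(\tau,\cdot)*\theta_\tau\frac{\dd\tau}{\tau}
\]
uniformly. Since $F\neq0$, the function $S(x)=(WF)^*_a(1,x)$ is bounded and strictly positive. Fix $\varepsilon\in(0,1)$ with $\varepsilon Q/p\leq1/2$. Take a geometric mean of the bounds $|WF(\tau,y)|\leq S(x)w((1,x),(\tau,y))^a$ and $|WF(\tau,y)|\lesssim\tau^M$, with $M$ large. This gives
\begin{equation}\label{mean}
|WF(\tau,y)|\lesssim S(x)^{1-\varepsilon}\,\tau^{\nu+1}(1+|x^{-1}y|)^a .
\end{equation}

For $R\geq1$ let $\chi^R(x)=\max(0,1-|x|/R)$ and
\[
f^R=\int_0^{\tau_0}\big(\chi^R\,WF(\tau,\cdot)\big)*\theta_\tau\frac{\dd\tau}{\tau}.
\]
The integral converges in $\cS_0$. For $\kappa\in\{\phi,\theta\}$ put $E_\kappa(t,\cdot)=f^R*\kappa_t-\chi^R\,(F*\kappa_t)$, so that
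\[
E_\kappa(t,x)=\int_0^{\tau_0}\int_\G\big(\chi^R(y)-\chi^R(x)\big)WF(\tau,y)\,(\theta*\kappa_{t/\tau})_\tau(y^{-1}x)\dd y\frac{\dd\tau}{\tau}.
\]
The difference of the cutoffs is at most $|x^{-1}y|/R$, and it vanishes unless $\min(|x|,|y|)<R$. Hence
\[
|\chi^R(y)-\chi^R(x)|\lesssim R^{-1}(1+|x^{-1}y|)^{a+1}(1+|x|/R)^{-a}.
\]
Combine this with \eqref{mean}, \eqref{order} and the bound $e_a(t/\tau)\lesssim\tau^{-\nu}e_a(t)$ for $\tau\leq\tau_0$. We obtain
\begin{equation}\label{error}
|E_\kappa(t,x)|\lesssim R^{-1}e_a(t)\Gamma^R(x),\qquad\Gamma^R(x):=S(x)^{1-\varepsilon}(1+|x|/R)^{-a}.
\end{equation}

Now $f^R*\phi_t=E_\phi$ and $-a<s<\nu$, so $\|f^R*\phi_t\|_{\bA}\lesssim R^{-1}\|\Gamma^R\|_{L^p}$. The assumed estimate, Corollary \ref{cormax} and \eqref{slice} then give
\begin{equation}\label{small}
\|(Wf^R)_a^*(1,\cdot)\|_{L^p}\lesssim R^{-1}\|\Gamma^R\|_{L^p}.
\end{equation}
Let $|x|<R/4$. In the supremum defining $S(x)$, the points with $|y|\geq R/2$ contribute $O(R^{-a})$. At the other points $\chi^R\geq1/2$. Since $\chi^RWF=Wf^R-E_\theta$, we get
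\[
S(x)\lesssim(Wf^R)_a^*(1,x)+(E_\theta)_a^*(1,x)+R^{-a}.
\]
By \eqref{error}, \eqref{slow} and the boundedness of $t^{a/2}e_a(t)$, we also have
\[
(E_\theta)_a^*(1,x)\lesssim R^{-1}S(x)^{1-\varepsilon}\lesssim R^{-1}\Gamma^R(x).
\]
Put $\mathcal N(R)=\|S\|_{L^p(B(R))}$. Together with \eqref{small} and $a>Q/p+1$, these bounds yield
\begin{equation}\label{boot}
\mathcal N(R/4)\lesssim R^{-1}\|\Gamma^R\|_{L^p}+R^{-1}.
\end{equation}

Suppose $\mathcal N(R)=O(R^b)$ as $R\to\infty$, with $0\leq b\leq Q/p$. H\"older's inequality gives $\|S^{1-\varepsilon}\|_{L^p(B(R))}=O(R^{b+1/2})$. Summing over dyadic annuli, $\|\Gamma^R\|_{L^p}=O(R^{b+1/2})$. Then \eqref{boot} improves the assumption to $\mathcal N(R)=O(R^{b-1/2})$. Since $S$ is bounded we may start from $b=Q/p$, and after finitely many steps we find $\mathcal N(R)\to0$. This is impossible, because $\mathcal N$ is positive and nondecreasing.

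\medskip
\textbf{Part (4).} Let $\ell=\lim_{t\to0}t^{-\nu}\theta*\phi_t$. Some component of $\ell$ is bounded away from zero on a ball $B(x_0,\varrho)$ with $\varrho\leq1$, and we consider only that component. Then $|\theta*\phi_t|\gtrsim t^\nu$ on this ball for small $t$. If $s>\nu$, or if $s=\nu$ and $q<\infty$, it follows that $\|\theta*\phi_t\|_{\bA}=\infty$, while $\theta\in\dA$.

Let $s=\nu$ and $q=\infty$. For $1\leq j\leq J$ take a maximal $2^{-j}$-separated set $Z_j\subset B(1)$. Given signs $\epsilon_{j,y}$, define
\[
f(x)=\sum_{j=1}^J\sum_{y\in Z_j}\epsilon_{j,y}\,2^{-j\nu}\,\theta\big(\delta_{2^j}(y^{-1}x)\big).
\]
Only the indices with $1/4<2^jt<4$ contribute to $Wf(t,\cdot)$. By separation, $|Wf(t,x)|\lesssim t^\nu(1+|x|)^{-M}$ for every $M$. Thus $\|f\|_{\dot A^\nu_{p,\infty}}\lesssim1$, uniformly in $J$ and in the signs. On the other hand, $t^{-\nu}f*\phi_t$ converges uniformly as $t\to0$ to
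\[
g(x)=\sum_{j,y}\epsilon_{j,y}\,\ell\big(\delta_{2^j}(y^{-1}x)\big),
\]
so $\|g\|_{L^p}\leq\|f*\phi_t\|_{\mathbf A^\nu_{p,\infty}}$.

Let $\Omega_j$ be the union of the balls $B(y\,\delta_{2^{-j}}x_0,2^{-j}\varrho)$, $y\in Z_j$. These balls have bounded overlap, so $|\Omega_j|\gtrsim1$. All $\Omega_j$ lie in $B_0=B(2+|x_0|)$. Put $r=\min(1,p)$ and choose the signs at random. By Khintchine's inequality,
\[
\mathbb E\int_{B_0}|g|^r\gtrsim\int_{B_0}\Big(\sum_j\mathbf 1_{\Omega_j}\Big)^{r/2}\geq J^{r/2-1}\sum_j|\Omega_j|\gtrsim J^{r/2}.
\]
Hence $\|g\|_{L^p}\gtrsim\sqrt J$ for some choice of signs. Letting $J\to\infty$ finishes the proof.
\end{proof}

\begin{remark}
For a kernel with no exact order, the theorem does not describe the upper bound when $s\geq\nu$. Nor do we treat kernels of limited smoothness, for which \eqref{order} holds only for some $M$. Neither restriction affects the kernels considered below.
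\end{remark}

\section{Function Spaces via Fractional Poisson Kernel}\label{secpoisson}

Fix $0<\alpha<1$ and let $h$ be the heat kernel of $L$. The fractional Poisson kernel \cite{FF} is
\[
p_\alpha(t,x)=\frac{t^{2\alpha}}{4^\alpha\Gamma(\alpha)}\int_0^\infty r^{-1-\alpha}e^{-t^2/4r}h(r,x)\dd r.
\]
By the spectral theorem, the extension $u(t,\cdot)=f*p_\alpha(t,\cdot)$ equals $\Phi(t\sqrt L)f$. Here $\Phi(z)=2^{1-\alpha}\Gamma(\alpha)^{-1}z^\alpha\mathsf K_\alpha(z)$, and $\mathsf K_\alpha$ is the modified Bessel function. We recall from \cite{Wat} that
\begin{align}
\Phi(z)&=\sum_{j\geq0}c_jz^{2j}+z^{2\alpha}\sum_{j\geq0}c_j'z^{2j},&&c_0=1,\ c_0'\neq0,\label{series}\\
e^z\Phi(z)&\sim z^{\alpha-1/2}\sum_{j\geq0}c_j''z^{-j}\quad(z\to\infty),&&c_0''\neq0.\label{asymp}
\end{align}
The power series are entire, and both expansions may be differentiated termwise. For $\alpha=1/2$ we have $\Phi(z)=e^{-z}$.

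Let $\gamma\geq0$ and
\[
\D=\sum_{k=0}^mD_k\,\partial_t^k\neq0,
\]
where $D_k$ is a $d$-tuple of complex left invariant differential operators on $\G$, homogeneous of degree $m-k$. With $\Psi_k(z)=z^{k+\gamma}\Phi^{(k)}(z)$ we have
\begin{equation}\label{phiD}
t^{m+\gamma}\,\D L^{\gamma/2}u(t,\cdot)=f*\phi_t,\qquad\phi:=\sum_kD_k\,\cK\Psi_k .
\end{equation}
Set $\nu_0=m+\gamma$ and $\nu_k=m+\gamma+2\alpha-k$ for $k\geq1$. The threshold is
\begin{equation}\label{threshold}
\nu=\begin{cases}\min\{\nu_k:D_k\neq0\}&\text{if }\alpha\neq1/2,\\ m+\gamma&\text{if }\alpha=1/2.\end{cases}
\end{equation}

\begin{proposition}\label{exact}
The function $\phi$ in \eqref{phiD} is either zero or a kernel of exact order $\nu$.
\end{proposition}

\begin{proof}
We have
\[
\theta*\phi_t=\sum_kt^{m-k}D_k\,\cK[\vartheta\,\Psi_k(t\,\cdot)].
\]
By \eqref{asymp} and Hulanicki's theorem, this decays faster than any power of $t$ in $\cS$ as $t\to\infty$. For small $t$ we insert \eqref{series}.

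Suppose $\alpha\neq1/2$. The term with $k=0$ is $t^{\nu_0}(D_0L^{\gamma/2}\theta+o(1))$ in $\cS$. For $k\geq1$ the $k$th term is
\[
t^{\nu_k}\Big(c_0'\,2\alpha(2\alpha-1)\cdots(2\alpha-k+1)\,D_kL^{\alpha+\gamma/2}\theta+o(1)\Big),
\]
and the numerical factor is nonzero. The exponents $\nu_k$ are distinct, so the leading terms cannot cancel. By Remark \ref{nonzero}, $t^{-\nu}\theta*\phi_t$ has a nonzero limit in $\cS$.

If $\alpha=1/2$, then $g*\phi_t=t^\nu Te^{-t\sqrt L}g$ for $g\in\cS_0$, where $T=\sum_k(-1)^kD_kL^{(k+\gamma)/2}$. So $t^{-\nu}\theta*\phi_t\to T\theta$. If $T\theta=0$, then $T=0$ by Remark \ref{nonzero}, and $\phi=0$.

It remains to check that $\phi\in L^1$. If $m=\gamma=0$, then $\phi$ is a multiple of $p_\alpha(1,\cdot)$. Otherwise $\nu>0$. The functions $\Psi_k$ are bounded and decay exponentially, so $\cK\Psi_k$ is in the $L^2$ domain of every power of $L$, and $\phi\in L^2$. Since $\|\theta_\tau*\phi\|_{L^1}\lesssim\min(\tau,\tau^{-\nu})$, the last integral in \eqref{repr} with $g=\phi$ converges in $L^1$.
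\end{proof}

The Tauberian condition can be tested on eigenvectors, in the manner of the Hautus test for observability \cite{Hau}. We say that $\D$ satisfies condition (E) if for every $\pi$, every $\lambda>0$ and every nonzero $v$ with $\pi(L)v=\lambda^2v$,
\begin{equation}\tag{E}
\begin{cases}\pi(D_k)v\neq0\ \text{ for some }k&\text{if }\alpha\neq1/2,\\[1mm]
\sum_k(-\lambda)^k\pi(D_k)v\neq0&\text{if }\alpha=1/2.\end{cases}
\end{equation}

\begin{lemma}\label{hautus}
The kernel $\phi$ in \eqref{phiD} is Tauberian if and only if $\D$ satisfies \textup{(E)}.
\end{lemma}

\begin{proof}
Let $\Lambda_\pi v_\lambda=\lambda v_\lambda$. Writing $v_\lambda=\hat g(\pi)v_\lambda$ for a suitable $g=\cK\fm\in\cS_0$, we find
\begin{equation}\label{eigen}
\widehat{\phi_t}(\pi)v_\lambda=t^{m+\gamma}\sum_k\lambda^{k+\gamma}\Phi^{(k)}(t\lambda)\,\pi(D_k)v_\lambda .
\end{equation}
If (E) fails for $v_\lambda$, this vanishes for all $t$, and $\phi$ is not Tauberian.

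Conversely, suppose $v\neq0$ and $\widehat{\phi_t}(\pi)v=0$ for all $t$. Expand $v=\sum v_{\lambda'}$ along the eigenspaces of $\Lambda_\pi$, and let $\lambda$ be the smallest eigenvalue with $v_\lambda\neq0$. Fix a component of $\D$ and a smooth vector $v'$, and put
\[
P(\xi)=\sum_k\lambda^k\langle\pi(D_k)v_\lambda,v'\rangle\,\xi^k.
\]
We pair the identity $\widehat{\phi_t}(\pi)v=0$ with $v'$ and use \eqref{eigen}. Moving $\pi(D_k)$ onto $v'$ shows that $\sum_{\lambda'}|\langle\pi(D_k)v_{\lambda'},v'\rangle|<\infty$. The spectrum is discrete, so by \eqref{asymp} there is $\varepsilon>0$ with
\[
P(\partial_z)\Phi(z)=O(e^{-(1+\varepsilon)z})\quad\text{as }z\to\infty.
\]
If $\alpha=1/2$, this says $P(-1)=0$. If $\alpha\neq1/2$, it forces $P=0$. Indeed, otherwise let $b\,\xi^l$ be the lowest nonzero term of $P(\xi-1)$. Then
\[
e^zP(\partial_z)\Phi=P(\partial_z-1)(e^z\Phi)\sim b\,c_0''\prod_{j=0}^{l-1}\Big(\alpha-\frac12-j\Big)\,z^{\alpha-1/2-l},
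\]
and the product is nonzero, which is a contradiction. As $v'$ and the component were arbitrary, (E) fails for $v_\lambda$.
\end{proof}

\begin{theorem}\label{poisson}
Let $0<\alpha<1$, and let $\gamma$, $\D$ and $\nu$ be as above. Let $s\in\R$, $0<p,q\leq\infty$ and $A\in\{B,F\}$. Then
\begin{equation}\label{equiv}
\big\|t^{m+\gamma}\,\D(-\Delta_b)^{\gamma/2}u\big\|_{\bA}\approx\|f\|_{\dA}
\end{equation}
holds for all $f\in\cS_0$ if and only if $s<\nu$ and $\D$ satisfies \textup{(E)}.

In that case \eqref{equiv} holds for all $f\in L^{p_0}$, $1\leq p_0<\infty$, each side being finite exactly when the other is. Moreover $\|f\|_{\dA}\approx\inf_U\|U\|_{\bA}$ for every $f\in\cS_0'$, where $U$ ranges over the $\phi$-extensions of $f$ for the kernel in \eqref{phiD}.
\end{theorem}

\begin{proof}
If $\phi=0$, then \eqref{equiv} fails, and so does (E) by Lemma \ref{hautus}. Otherwise $\phi$ has exact order $\nu$ by Proposition \ref{exact}, and all the claims follow from Theorem \ref{main} and Lemma \ref{hautus}.
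\end{proof}

\section{Applications}\label{applications}

Throughout this section $0<p,q\leq\infty$ and $A\in\{B,F\}$ are arbitrary.

\subsection{Gradient, Normal Derivative and Sub-Laplacian}

Let $\nabla_\G^l$ denote the tuple of all products of $l$ horizontal fields $X_i$.

\begin{corollary}\label{table}
Let $\gamma=0$. For each operator $\D$ below, \eqref{equiv} holds precisely in the stated range of $s\in\R$.
\[
\begin{array}{ll}
\nabla_\G&s<1,\\
\partial_t&s<2\alpha,\\
\Delta_b&s<2,\\
\nabla^l_\G\quad(l\geq0)&s<l,\\
\nabla^l_\G\partial_t^k\quad(l\geq0,\ k\geq1)\qquad&s<l+2\alpha\ \text{ if }\alpha\neq\frac12,\qquad s<l+k\ \text{ if }\alpha=\frac12.
\end{array}
\]
\end{corollary}

\begin{proof}
A smooth vector annihilated by every $\pi(X_i)$ is fixed by $\G$, hence zero. By induction $\pi(\nabla_\G^l)$ is injective on $\cH_\pi^\infty$, and so is $\pi(\Delta_b)$. Thus (E) holds, and the ranges are given by \eqref{threshold}.
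\end{proof}

The first three lines with $A=B$ contain \cite[Theorem 4.6]{MPS}. With $A=F$ and $q=2$, the corollary turns the square function bounds of \cite[Theorem 5.1]{MPS} into equivalences and removes the restriction $s>-Q$. For example,
\[
\Big\|\Big(\int_0^\infty\big(t^{1-s}|\nabla_\G u(t,\cdot)|\big)^2\frac{\dd t}{t}\Big)^{1/2}\Big\|_{L^p}\approx\|(-\Delta_b)^{s/2}f\|_{L^p}
\]
for all $s<1$ and $1<p<\infty$. For $s=0$ the left side also characterizes $H^p$ for every $0<p\leq1$.

\subsection{A Single Vector Field in the Heisenberg Group}

\begin{corollary}
Let $X,Y$ be the standard horizontal fields of the first Heisenberg group, and let $c\in\C$. Then $\|t(X+cY)u\|_{\bA}\approx\|f\|_{\dA}$ if and only if $s<1$ and $c\notin\R\cup\{i,-i\}$.
\end{corollary}

\begin{proof}
Here $\nu=1$. The characters give $\pi(X+cY)=i(\xi_1+c\xi_2)$ with $\xi\in\R^2\setminus\{0\}$, so they satisfy (E) exactly when $c\notin\R$. Up to dilations, the other representations act on $L^2(\R)$ by $\pi(X)=\partial_y$ and $\pi(Y)=\pm iy$. The solutions of $\pi(X+cY)v=0$ are the multiples of $v=e^{-by^2/2}$ with $b=\pm ic$. We compute $\pi(L)v=(b+(1-b^2)y^2)v$. So $v$ is an eigenvector in $L^2(\R)$ exactly when $b=1$, and this occurs for one of the signs exactly when $c\in\{i,-i\}$.
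\end{proof}

For every $c\notin\R$ one of these two Gaussians is a Schwartz function. So $X+cY$ fails the Rockland condition and is not hypoelliptic. The equivalence can still hold because, for $c\neq\pm i$, the extension does not keep that Gaussian in the kernel of $\pi(X+cY)$ for all $t$.

\subsection{Fractional Heat Kernel}

\begin{corollary}
Let $0<\alpha<1$, $k\geq1$ and $V(\tau,\cdot)=\tau^k\partial_\tau^ke^{-\tau L^\alpha}f$. Then $\|V(t^{2\alpha},x)\|_{\bA}\approx\|f\|_{\dA}$ if and only if $s<2\alpha k$.
\end{corollary}

\begin{proof}
We have $V(t^{2\alpha},\cdot)=f*\phi_t$ with $\phi=\cK[(-z^{2\alpha})^ke^{-z^{2\alpha}}]$. As in Proposition \ref{exact}, $\phi$ is a kernel of exact order $2\alpha k$. It is Tauberian because the multiplier has no zeros in $(0,\infty)$. Now apply Theorem \ref{main}.
\end{proof}

The case $k=1$, $A=B$, $0<s<\alpha$, $p\geq1$ and $1\leq q<\infty$ is \cite[Theorem 3.4]{MPS}.

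\subsection{Schwartz Kernels}

\begin{corollary}\label{bpt}
Let $\phi\in\cS(\G;\C^d)$. Then $\|f*\phi_t\|_{\bA}\approx\|f\|_{\dA}$ on $\cS_0$ if and only if $\phi$ is Tauberian and $\int P\phi=0$ for every polynomial $P$ of homogeneous degree at most $s$.
\end{corollary}

\begin{proof}
If all moments of $\phi$ vanish, then $\phi$ has every order by \eqref{ortho}, and parts (1)--(3) of Theorem \ref{main} apply. Otherwise let $\nu$ be the least homogeneous degree of a nonzero moment. For $t\geq1$, \eqref{order} follows from \eqref{ortho}. For $t\leq1$, Taylor's formula gives
\[
\theta*\phi_t(x)=\int_\G\theta(x\,\delta_ty^{-1})\phi(y)\dd y=t^\nu D\theta(x)+O(t^{\nu+1})\quad\text{in }\cS.
\]
Here $D$ is left invariant and homogeneous of degree $\nu$, and $DP(0)=\int P(y^{-1})\phi(y)\dd y$ for polynomials $P$ homogeneous of degree $\nu$. Thus $D\neq0$, and $\phi$ has exact order $\nu$ by Remark \ref{nonzero}. The moment condition says that $s<\nu$, so Theorem \ref{main} gives the result.
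\end{proof}

In particular, for $0<p\leq1$ the Littlewood--Paley $g$-function of a Schwartz kernel $\phi$ gives an equivalent quasi-norm on $H^p(\G)$ if and only if $\int\phi=0$ and $\phi$ is Tauberian. On Carnot groups this replaces the reproducing formula assumed in \cite[Theorem 1.1]{Sato} by a necessary and sufficient condition.

\end{document}
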